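\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathscr C}
\newcommand{\D}{\mathscr D}
\renewcommand{\P}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\A}{\mathcal A}
\newcommand{\Oh}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tww}{tww}
\DeclareMathOperator{\Far}{Far}
\let\le\leqslant
\let\ge\geqslant

\title{Twin-Width Is Not Determined by Sparse Transductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gajarský, Pilipczuk and Toruńczyk proposed that large twin-width always has a sparse cause: every graph class of unbounded twin-width should first-order transduce a weakly sparse class of unbounded twin-width. We disprove this. The counterexample consists of half-graphs with a subdivided perfect matching. It has bounded merge-width and unbounded twin-width, while all its weakly sparse transductions, and even all its stable transductions, have bounded twin-width. Adding countably many further obstructions does not repair the statement. We also prove that it does hold at the polynomial scale: a class of twin-width $n^{\Omega(1)}$ transduces, for every $\eps>0$, an $\Oh(n^\eps)$-degenerate class of twin-width $n^{\Omega(1)}$, where the last exponent does not depend on~$\eps$.
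\end{abstract}

\section{Introduction}

Twin-width \cite{tww1} and merge-width \cite{DT} extend the methods of sparsity theory to dense graphs. Bounded twin-width implies bounded merge-width, and cubic graphs show that the converse fails \cite{tww2}. This separating example is sparse, and several results suggest that a graph of bounded merge-width is governed by sparse graphs hidden inside it. For instance, Drabik, Dumas, Geniet, Nowakowski, Pilipczuk and Toruńczyk \cite{variants} show that such a graph has a sparse quotient with the same large-scale geometry. If the graph has small twin-width, then the quotient can be chosen to have small twin-width too.

In this paper, we ask whether sparse graphs account for all the ways in which twin-width can be large. The answer is negative for bounded twin-width, and positive once small powers of the number of vertices are ignored. We start by making the question precise.

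\subsection{Sparse obstructions}

A \emph{transduction} produces new graphs from a given one by copying and colouring its vertices, and then defining a new edge relation in first-order logic. A graph class is \emph{weakly sparse} if its members exclude some fixed biclique $K_{t,t}$ as a subgraph. Transductions preserve bounded twin-width. Thus a weakly sparse class of unbounded twin-width is an obstruction: no class which transduces it has bounded twin-width.

In the concluding discussion of \cite{GPT}, Gajarský, Pilipczuk and Toruńczyk proposed a list of duality statements, each saying that obstructions of this kind are the only ones. The list covers shrub-depth, linear clique-width, clique-width, twin-width, and monadic dependence. For twin-width, it reads as follows.
\begin{equation}\label{eq:duality}\tag{$\ast$}
\parbox{0.82\textwidth}{\itshape A graph class has bounded twin-width if and only if all its weakly sparse transductions have bounded twin-width.}
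\end{equation}
In the terminology of \cite{BNOS}, this says that bounded twin-width is the \emph{dense analogue} of bounded sparse twin-width.

The statement for shrub-depth was proved in \cite{POS}. Bojańczyk and Ohlmann \cite{BO} proved the one for linear clique-width within classes of bounded clique-width. Buffière et al.\ \cite{TOWS} proved both clique-width statements for weakly sparse graphs equipped with a tree order. As for \eqref{eq:duality}, it holds at both ends of the spectrum considered in \cite{GPT}: for classes of ordered graphs by \cite{tww4}, and for stable classes of bounded merge-width by \cite{DGP,SBE}.

\subsection{Main result}

We show that \eqref{eq:duality} is false.

\begin{theorem}\label{thm:main}
There is a graph class $\C$ such that:
\begin{enumerate}[nosep]
\item $\C$ has unbounded twin-width,
\item every weakly sparse transduction of $\C$ has bounded twin-width,
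\item $\C$ has bounded merge-width.
\end{enumerate}
\end{theorem}

The class is explicit. Its $\ell$-th member is a half-graph whose vertices are joined in pairs by disjoint paths of length $\ell$. A half-graph carries the same information as a total order. Hence \eqref{eq:duality} already fails for tree-ordered graphs of maximum degree two, where both clique-width statements are known to hold.

The paths encode two total orders $\sigma$ and $\pi$ on a set $\Omega$. These orders have \emph{width} $d$: the set $\Omega$ can be split recursively into $\sigma$-intervals, each of which is a union of at most $d$ intervals of $\pi$. If the graph has small twin-width, then walking along the paths turns $\sigma$ into $\pi$ in about $\ell$ simple steps. The proof compares the cost of two tasks.

\begin{description}[leftmargin=0pt]
\item[Reaching $\pi$] takes $d^{\Omega(1)}$ steps. Counting gives a lower bound of only $\Omega(\log d)$, so a different argument is needed. We keep a short list of sets which one intermediate order separates, amplify the separation, and transfer it to the next order. Random sampling then makes the list short again.
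\item[Reaching an order that suits a sparse graph defined from $\pi$] takes $\Oh(\log d)$ steps. Such a graph consists of paths nested to a bounded depth. We cut each path into segments of logarithmic length, and use each segment to change, one bit at a time, a code which locates the next segment.
\end{description}
The counterexample is obtained by choosing $\ell$ between these two thresholds.

Sorting a permutation along subdivided edges is an idea from the treatment of subdivided cliques in \cite[Sec.~6]{tww2}. Factorisations into simple permutations were studied by Bonnet, Bourneuf, Geniet and Thomassé \cite{BBGT}, who bound their length by a function of the twin-width. Like the graphs of Bonnet and Déprés \cite{BD}, our construction is a tree in which every possible continuation appears as a child.

\medskip
Our second result shows what remains of \eqref{eq:duality}. A class has \emph{almost bounded twin-width} if its $n$-vertex members have twin-width $n^{o(1)}$. This property is determined by sparse transductions, when sparsity is measured on the same scale.

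\begin{theorem}\label{thm:almost}
For every hereditary graph class $\D$, these two conditions are equivalent:
\begin{enumerate}[nosep]
\item $\D$ has almost bounded twin-width,
\item for every $\delta>0$ there is $\eps>0$ such that every transduction of $\D$ with degeneracy $\Oh(n^\eps)$ has twin-width $\Oh(n^\delta)$.
\end{enumerate}
\end{theorem}

Along the way, we prove that on a monadically dependent class a transduction increases twin-width only polynomially (Lemma~\ref{lem:poly}). We do not know whether weakly sparse transductions suffice in Theorem~\ref{thm:almost}.

\subsection{Applications}

\paragraph{Stable and ordered obstructions.}
A class is \emph{stable} if it excludes some half-graph as a semi-induced subgraph. It is \emph{small} if it has at most $n!\cdot2^{\Oh(n)}$ members with vertex set $\{1,\dots,n\}$. Small hereditary classes of unbounded twin-width were first found in \cite{tww7}, and those have bounded degree. In our example, large twin-width is invisible to counting, to stable graphs, and to ordered graphs at once.

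\begin{corollary}\label{cor:stable}
The hereditary closure of the class $\C$ from Theorem~\ref{thm:main} is small. Every stable class and every class of ordered graphs transduced from $\C$ has bounded twin-width.
\end{corollary}

\paragraph{Further obstructions.}
One could try to repair \eqref{eq:duality} by adding some dense classes to the list of obstructions. No countable list is enough.

\begin{theorem}\label{thm:countable}
Let $\D_1,\D_2,\dots$ be classes of unbounded twin-width. There is a class of unbounded twin-width which transduces none of them, and transduces no stable class of unbounded twin-width.
\end{theorem}

\section{Preliminaries}

\subsection{Basic notation and graphs}

Let $[n]=\{1,\dots,n\}$. Logarithms are binary, all orders are total, and all graphs are finite. The graph $G\boxtimes K_p$ arises from $G$ by replacing each vertex with a clique of size $p$ and each edge with a biclique. For $X\subseteq V(G)$, let $\nu_G(X)$ be the largest size of a matching between $X$ and $V(G)\setminus X$. Two subsets of an ordered set \emph{cross} if there are elements $u<u'<v<v'$ with $u,v$ in one of them and $u',v'$ in the other.

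\subsection{Transductions and locality}

A \emph{transduction} takes a fixed number of copies of a graph, remembering which vertices are copies of each other. It then adds a fixed number of arbitrary unary predicates, called colours, redefines the edges by a fixed first-order formula, and outputs any induced subgraph. The same definition applies to structures with several binary relations. A class $\D$ is a \emph{transduction of} a class $\D'$ if a single transduction produces every member of $\D$ from some member of $\D'$. This relation is transitive. Note that adjacency between the $i$-th copy of $u$ and the $j$-th copy of $v$ is expressed by a fixed formula $\varphi_{ij}(u,v)$ in a colouring of the input graph itself.

We use the theorems of Gaifman \cite{Gaifman} and of Feferman and Vaught (see \cite{Makowsky}) in the following standard forms. A formula $\psi(x,y)$ is \emph{$r$-local} if its truth depends only on the coloured subgraph induced by the vertices within distance $r$ of $x$ or $y$.

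\begin{theorem}\label{thm:logic}
For every formula $\varphi(x,y)$ over a fixed set of colours, there are $r,k\in\mathbb N$ and a finite set $\Psi$ of $r$-local formulas such that the following hold in every coloured graph.
\begin{enumerate}[nosep,label=(\alph*)]
\item The formula $\varphi$ is equivalent to some member of $\Psi$.
\item The vertices can be given $k$ types so that, for $u,v$ at distance more than $2r+1$, the truth of $\varphi(u,v)$ depends only on their types.
\item Suppose the vertex set is split into $X$ and $Y$, and adjacency between $X$ and $Y$ is determined by the colours. Then the vertices can be given $k$ types so that, for $u\in X$ and $v\in Y$, the truth of $\varphi(u,v)$ depends only on their types.
\end{enumerate}
\end{theorem}

A class is \emph{monadically dependent} if it does not transduce all graphs. In that case, every formula $\varphi(\bar x,\bar y)$ has bounded VC-dimension on the colourings of its members \cite{BS}. By the Sauer--Shelah lemma, in any submatrix of the truth table of $\varphi$, the numbers of distinct rows and of distinct columns are then bounded by polynomials in each other. We need two further facts.

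\begin{theorem}\label{thm:dependent}
Let $\D$ be a monadically dependent class.
\begin{enumerate}[nosep,label=(\alph*)]
\item For every $\gamma>0$, every $G\in\D$ and every non-empty $S\subseteq V(G)$, there are $\Oh_{\D,\gamma}(|S|^{1+\gamma})$ distinct sets $N(v)\cap S$ with $v\in V(G)$ \textup{\cite{DMMPT}}.
\item If $\D$ is hereditary and $\D'$ is a transduction of $\D$, then every $H\in\D'$ is produced, by a fixed transduction, from a member of $\D$ whose size is polynomial in $|V(H)|$ \textup{\cite[Thm.~40]{bushes}}.
\end{enumerate}
\end{theorem}

\subsection{Twin-width}

Two disjoint vertex sets are \emph{homogeneous} if all or none of the pairs between them are edges. The \emph{red graph} of a partition of $V(G)$ has the parts as vertices, and joins those which are not homogeneous. A \emph{contraction sequence} leads from the partition into singletons to the partition with one part, merging two parts at a time. Its \emph{width} is the largest degree in its red graphs. The \emph{twin-width} $\tww(G)$ is the least width of such a sequence. The definition extends to binary structures.

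A matrix has a \emph{$k$-grid} if its rows and its columns can each be partitioned into $k$ intervals so that all $k^2$ cells contain a $1$. A \emph{bi-order} is a set with two orders.

\begin{theorem}[\cite{tww1}]\label{thm:tww}\leavevmode
\begin{enumerate}[nosep,label=(\alph*)]
\item Transductions of binary structures preserve bounded twin-width.
\item The graphs in a class of bounded twin-width can be ordered so that the ordered graphs have bounded twin-width.
\item If the adjacency matrix of $G$ has no $k$-grid in some vertex order, then $\tww(G)$ is bounded in terms of $k$.
\item The class of all bi-orders has unbounded twin-width.
\end{enumerate}
\end{theorem}

\subsection{Thin relations}

The following way of excluding grids is convenient because it is additive under unions.

\begin{definition}
Let $X,Y$ be ordered sets. A relation $E\subseteq X\times Y$ is \emph{$k$-thin} if, for all partitions of $X$ into $a$ intervals and of $Y$ into $b$ intervals, $E$ meets at most $k(a+b)$ of the $ab$ cells.

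An order on $V(G)$ is \emph{$k$-thin} if it makes the adjacency relation $k$-thin. Two orders $\sigma,\tau$ on a set $X$ are \emph{$k$-close} if the identity relation from $(X,\sigma)$ to $(X,\tau)$ is $k$-thin. They are \emph{$(m,k)$-linked} if there are orders $\sigma=\sigma_0,\dots,\sigma_m=\tau$, possibly with repetitions, in which consecutive ones are $k$-close.
\end{definition}

Subrelations and inverses of $k$-thin relations are $k$-thin. The union of a $k$-thin and a $k'$-thin relation is $(k+k')$-thin. Adding or removing elements of $X$ or $Y$ which occur in no pair of $E$ does not affect thinness.

\begin{lemma}\label{lem:thin-tww}
For each $k$, the graphs with a $k$-thin order have bounded twin-width. For every class of bi-orders of bounded twin-width, there is $K$ such that the two orders of each member are $K$-close.
\end{lemma}
\begin{proof}
A $k$-thin relation has no $(2k+1)$-grid, so the first statement follows from Theorem~\ref{thm:tww}(c). For the second, Theorem~\ref{thm:tww}(d) gives a bi-order, say of size $s$, which embeds in no member of the class. Hence the identity relation of each member has no $s$-grid. Given two interval partitions, the $a\times b$ matrix of occupied cells has no $s$-grid either. By the Marcus--Tardos theorem \cite{MT}, it has $\Oh_s(a+b)$ non-zero entries.
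\end{proof}

A relation is \emph{monotone} if it has no pairs $(x,y),(x',y')$ with $x<x'$ and $y>y'$. A relation $E\subseteq X\times X$ is \emph{non-crossing} if no two of the sets $\{x,y\}$ with $(x,y)\in E$ cross.

\begin{lemma}\label{lem:basic}
Monotone relations are $1$-thin, relations contained in $c$ rows and columns altogether are $c$-thin, and non-crossing relations are $5$-thin.
\end{lemma}
\begin{proof}
A monotone relation meets a chain of cells, and a single row or column is monotone. This gives the first two statements. For the third, the common refinement of the two partitions has $m\le a+b$ intervals. Contracting them yields an outerplanar graph, which has at most $2m$ edges. Counting both directions and the loops, at most $5m$ cells are met.
\end{proof}

\begin{lemma}\label{lem:subst}
Let $X$ and $Y$ be partitioned into intervals, called blocks, and let $E\subseteq X\times Y$. Let $E^*$ consist of the pairs of blocks $(I,J)$ such that $E$ meets $I\times J$. Suppose that $E^*$ is $k$-thin, that every block of $X$ or of $Y$ occurs in at most $\Delta$ pairs of $E^*$, and that each $E\cap(I\times J)$ is $k'$-thin. Then $E$ is $(k+3\Delta k')$-thin.
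\end{lemma}
\begin{proof}
Fix partitions into $a$ and $b$ intervals. Let $a_I$ and $b_J$ be the numbers of these intervals meeting the blocks $I$ and $J$. Then $\sum_I(a_I-1)\le a$ and $\sum_J(b_J-1)\le b$. The pairs of $E^*$ with $a_I=b_J=1$ account for at most $k(a+b)$ cells, as $E^*$ is $k$-thin. Any other pair accounts for at most
\[k'(a_I+b_J)\le 3k'\bigl((a_I-1)+(b_J-1)\bigr)\]
cells. These terms sum to at most $3\Delta k'(a+b)$.
\end{proof}

\begin{lemma}\label{lem:sort}
Let $\sigma$ be an order on $X$ and let $\chi\colon X\to\{0,1\}^z$. Let $\sigma^\chi$ sort $X$ lexicographically by $\chi$, breaking ties by $\sigma$. Then $\sigma$ and $\sigma^\chi$ are $(z,2)$-linked.
\end{lemma}
\begin{proof}
Sort stably by one bit at a time, starting from the last. Each step is a union of two monotone relations.
\end{proof}

\section{The Construction}\label{sec:construction}

For an integer $\ell\ge2$, set
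\[d=2^{\lceil\sqrt\ell\,\rceil}\qquad\text{and}\qquad g=d^{\ell+2}.\]
Let $F$ be the set of all functions from $[d]$ to $[d]$, ordered arbitrarily, and let $\Omega=F^g\times[d]$. An element $(f_1,\dots,f_g,i_g)$ of $\Omega$ determines numbers $i_{g-1},\dots,i_0$ through the rule $i_{t-1}=f_t(i_t)$. We define two orders on $\Omega$:
\begin{itemize}[nosep]
\item $\sigma$ compares the tuples $(f_1,f_2,\dots,f_g,i_g)$ lexicographically,
\item $\pi$ compares the tuples $(i_0,f_1,i_1,f_2,i_2,\dots,f_g,i_g)$ lexicographically.
\end{itemize}
For a word $w\in F^t$ with $t\le g$, let $\Omega(w)$ be the set of elements that start with $w$. This is a $\sigma$-interval. For $i\in[d]$, the \emph{item} $\Omega(w,i)$ consists of the elements of $\Omega(w)$ with $i_t=i$. It is a $\pi$-interval, since $w$ and $i$ determine $i_0,\dots,i_t$. It is non-empty, since $w$ can be extended by identity functions. For $t<g$ we have
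\begin{equation}\label{eq:move}
\Omega(wf,j)\subseteq\Omega(w,f(j))\qquad\text{for all $f\in F$ and $j\in[d]$.}
\end{equation}
Thus appending a letter allows us to keep, split, or discard items at will.

\begin{lemma}\label{lem:pages}
Every family of disjoint $\pi$-intervals can be coloured with $6d$ colours so that no two members of the same colour cross in $\sigma$.
\end{lemma}
\begin{proof}
Consider the sets $\bigcup_{f\in J}\Omega(wf)$, where $|w|<g$ and $J$ is an interval of $F$. Each is a $\sigma$-interval, and its intersection with any item $\Omega(w,i)$ is a $\pi$-interval or is empty. By repeatedly halving $J$, and finally splitting each $d$-element set $\Omega(w)$ with $|w|=g$, we obtain a plane binary tree. Its leaves are the elements of $\Omega$ in the order $\sigma$, and the leaves below any node form a union of at most $d$ intervals of $\pi$.

For a member $I$ of the family, let $T_I$ be the least subtree containing the leaves in $I$. If $T_I$ uses the edge above a node, then $I$ straddles one of the at most $2d$ ends of the $\pi$-intervals of that node. So each edge lies in at most $2d$ of the subtrees, and each node in at most $6d$. Colour the subtrees greedily, by increasing depth of their top nodes, so that intersecting subtrees get different colours. An earlier subtree that meets $T_I$ contains its top node, hence $6d$ colours suffice. The leaf sets of disjoint subtrees of a plane tree do not cross.
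\end{proof}

Let $N=|\Omega|$. For a graph $D$ on $[2N]$ and $m\ge2$, we define $D^{+m}$ by adding one path of length $m$ for each $\omega\in\Omega$, with new internal vertices. If $\omega$ is the $i$-th element in $\sigma$ and the $j$-th element in $\pi$, then its path runs from $i$ to $N+j$. For $0\le s\le m$, \emph{layer $s$} consists of the vertices reached after $s$ steps along these paths. Each layer is identified with $\Omega$. The set $[2N]$, formed by layers $0$ and $m$, is called the \emph{core}.

\begin{definition}
Let $\Lambda$ be the half-graph on $[2N]$ whose edges are the pairs $ij$ with $i$ odd, $j$ even and $i<j$. We set $G_\ell=\Lambda^{+\ell}$ and $\C=\{G_\ell:\ell\ge2\}$.
\end{definition}

Once the odd and the even core vertices are coloured, a fixed formula defines the natural order on the core. Indeed, vertices of opposite parity are compared by their adjacency, and vertices of equal parity are compared through a vertex of the other parity lying between them.

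\section{A Lower Bound on Twin-Width}\label{sec:lower}

This section shows that the two orders are far apart.

\begin{theorem}\label{thm:far}
For every integer $K\ge1$ and all sufficiently large $\ell$, the orders $\pi$ and $\sigma$ are not $(\ell+2,K)$-linked.
\end{theorem}

We first record how to pass a partition from one order to a close one.

\begin{lemma}\label{lem:transfer}
Let $\tau,\tau'$ be $K$-close orders, and let $\P$ be a partition into $a$ intervals of $\tau$. Then there is a partition into at most $a+2$ intervals of $\tau'$, each meeting at most $2K$ members of $\P$.
\end{lemma}
\begin{proof}
Scan the order $\tau'$, and close the current interval as soon as it meets $2K$ members of $\P$. If this creates $b$ intervals, then $2K(b-1)\le K(a+b)$, so $b\le a+2$.
\end{proof}

The idea of the proof of Theorem~\ref{thm:far} is as follows. Distinct items of one word are separated by $\pi$, but thoroughly interleaved in $\sigma$. We show that each intermediate order still separates some list of items, in the sense that it has a partition into few intervals, none of which meets more than half of the list. Lemma~\ref{lem:transfer} loses a factor of $2K$ in this fraction. We compensate in advance, by splitting every item on the list recursively. This makes the list longer, so we return to a random sublist. The sampling is what allows us to perform $\ell$ rounds while storing only polynomially many items.

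\begin{proof}[Proof of Theorem~\ref{thm:far}]
Let $m=\ell+2$, and suppose that $\pi=\sigma_0,\dots,\sigma_m=\sigma$ are orders in which consecutive ones are $K$-close. Set
\[h=\ell^2,\qquad\lambda=\lceil\log(8K)\rceil,\qquad q=h^\lambda,\qquad M_s=(2q)^{s+1}.\]
For fixed $K$, the number $q$ is polynomial in $\ell$, and $\log M_m=\Oh(\ell\log\ell)$. So for large $\ell$,
\begin{equation}\label{eq:parameters}
(m+1)q\le d,\qquad q^m<g,\qquad M_m<e^{h/8}\le d^{\,d-h}.
\end{equation}

A \emph{list of depth $t$} is a sequence of at most $d$ items of one word $w\in F^t$. Repetitions are allowed, and entries are counted with multiplicity. A sequence of $h$ sets is \emph{$s$-spread} if $\Omega$ has a partition into at most $M_s$ intervals of $\sigma_s$, each meeting at most $h/2$ of its entries.

\begin{claim}\label{cl:spread}
Let $0\le s\le m$, and let $(X,Z_1,\dots,Z_k)$ be a list of depth $t\le g-q^s$, where $k\le d-(s+1)q$. Then there is a list $(X_1,\dots,X_h,Z_1',\dots,Z_k')$ of depth at most $t+q^s$ such that $X_i\subseteq X$ for all $i$, $Z_j'\subseteq Z_j$ for all $j$, and $(X_1,\dots,X_h)$ is $s$-spread.
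\end{claim}
\begin{proof}
We use induction on $s$. Let $s=0$, and let $w$ be the word of the given list. As $h+k\le d$, by \eqref{eq:move} there is $f\in F$ such that the first $h$ items of $wf$ lie in $X$, and the next $k$ lie in $Z_1,\dots,Z_k$ respectively. The first $h$ are disjoint $\pi$-intervals. So $\Omega$ has a partition into $h\le M_0$ intervals of $\pi$, each meeting exactly one of them.

Let $s\ge1$. Apply the claim for $s-1$ to $X$, then in turn to each of the $h$ resulting entries, and so on for $\lambda$ generations. In every application, all other current entries play the role of the sets $Z_j$. There are at most $k+q\le d-sq$ of them. The number of applications is $1+h+\dots+h^{\lambda-1}\le q$, so the depth grows by at most $q^s$ in total. Thus every application is legitimate. We end with a list made of subsets $Z_j'\subseteq Z_j$ and of $q$ entries $Y_v\subseteq X$, indexed by the words $v\in[h]^\lambda$.

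For each word $u$ over $[h]$ of length less than $\lambda$, the corresponding application gave a partition into at most $M_{s-1}$ intervals of $\sigma_{s-1}$. Later applications only shrink entries. Hence each of these intervals meets at most $h/2$ of the $h$ sets
\[\bigcup\{Y_v: v\text{ starts with }ui\},\qquad i\in[h].\]
The common refinement of all these partitions has at most $qM_{s-1}$ intervals. Each of them meets at most $(h/2)^\lambda\le q/(8K)$ entries $Y_v$. By Lemma~\ref{lem:transfer}, there is a partition into at most $qM_{s-1}+2\le M_s$ intervals of $\sigma_s$, each meeting at most $q/4$ entries $Y_v$.

Choose $X_1,\dots,X_h$ among the $q$ entries $Y_v$, uniformly and independently. By Hoeffding's inequality, a fixed interval meets more than $h/2$ of them with probability at most $e^{-h/8}$. As $M_s<e^{h/8}$, some choice is $s$-spread.
\end{proof}

By \eqref{eq:parameters}, we may apply Claim~\ref{cl:spread} with $s=m$, $t=0$ and $k=0$. We obtain an $m$-spread list $\Omega(w,j_1),\dots,\Omega(w,j_h)$ with $|w|<g$. Let $\P$ be a partition into at most $M_m$ intervals of $\sigma$ witnessing this.

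There are $d^{\,d-h}>M_m$ functions $f\in F$ with $f(i)=j_i$ for all $i\in[h]$. Their sets $\Omega(wf)$ are disjoint $\sigma$-intervals, and fewer than $M_m$ of them meet two members of $\P$. So one of them lies within a single member of $\P$. By \eqref{eq:move}, this member meets all $h$ entries of the list, a contradiction.
\end{proof}

\begin{corollary}\label{cor:unbounded}
Every infinite subclass of $\C$ has unbounded twin-width.
\end{corollary}
\begin{proof}
Suppose not, and equip each $G_\ell$ in the subclass with an order as in Theorem~\ref{thm:tww}(b). Its restriction to layer $s$ is an order $\rho_s$ on $\Omega$. Consider two consecutive terms of the sequence
\[\sigma,\rho_0,\rho_1,\dots,\rho_\ell,\pi.\]
The bi-order they form is obtained from the ordered graph by one of two fixed transductions. For $(\rho_s,\rho_{s+1})$, colour the two layers and use the perfect matching between them. For the first and the last pair, use the definable order on the core. By Theorem~\ref{thm:tww}(a) and Lemma~\ref{lem:thin-tww}, consecutive terms are $K$-close for some $K$ independent of $\ell$ and $s$. This contradicts Theorem~\ref{thm:far}.
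\end{proof}

\section{Ordering Weakly Sparse Transductions}\label{sec:upper}

We first reduce arbitrary weakly sparse transductions of $\C$ to graphs of the form $D^{+m}$, and then construct thin orders for those. Call an ordered graph $D$ \emph{$c$-narrow} if $\nu_D(X)\le c$ for every initial segment $X$ of its order.

\subsection{Reduction to narrow graphs}

The next lemma is an application of locality. See \cite{BNOS,GGJPT} for related descriptions of weakly sparse transductions.

\begin{lemma}\label{lem:reduction}
For every transduction $\mathsf T$ and every $t_0$ there is $p$ with the following property. Let $\ell\ge p$, and let $H$ be a $K_{t_0,t_0}$-free output of $\mathsf T$ on $G_\ell$. Then there are a $p$-narrow graph $D$ on $[2N]$ and $m\ge\max(2,\ell/p)$ such that $H$, after the deletion of at most $p$ vertices, is a subgraph of $D^{+m}\boxtimes K_p$.
\end{lemma}
\begin{proof}
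All bounds in this proof depend only on $\mathsf T$ and $t_0$. Let $H_0$ be the graph on $V(G_\ell)$ in which two distinct vertices are adjacent if some of their copies are adjacent in $H$. Then $H$ is a subgraph of $H_0\boxtimes K_k$, where $k$ is the number of copies, so it is enough to treat $H_0$. This graph is defined by a fixed formula in a colouring of $G_\ell$. By the bipartite Ramsey theorem, it is $K_{t,t}$-free for some bounded $t$. Let $r$ be given by Theorem~\ref{thm:logic}, and set $R=2r+2$.

We partition $V(G_\ell)$ into \emph{bags}. The bag $B_x$ of a core vertex $x$ consists of $x$ and the next $R$ vertices of its path. The rest of each path is cut into $m-1$ \emph{middle bags}, each made of between $R$ and $2R$ consecutive vertices. We use the same $m$ for all paths, and note that $m\ge(\ell-1)/(2R)$.

Call an edge $uv$ of $H_0$ \emph{remote} if $u$ lies in a middle bag, and $v$ lies neither in this bag nor in one of the two bags next to it on the path. Then $u$ and $v$ are at distance more than $R$ in $G_\ell$. Take the types from Theorem~\ref{thm:logic}(b). Let $U$ be the set of vertices in middle bags with the type of $u$, and let $U'$ be the set of all vertices with the type of $v$. A vertex of $U$ has only $2R+1$ vertices within distance $R$, and it is adjacent in $H_0$ to all other vertices of $U'$. As $H_0$ is $K_{t,t}$-free, we get $|U|<t$ or $|U'|<t(2R+2)$. There are boundedly many types, so a bounded set of vertices covers all remote edges.

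Let distinct core vertices $x,y$ be adjacent in $D$ if $H_0$ has an edge between $B_x$ and $B_y$. Without its remote edges, $H_0$ is a subgraph of $D^{+m}\boxtimes K_{2R}$. It remains to show that $D$ is narrow.

Let $G'$ be the coloured subgraph induced by the vertices within distance $R+r$ of the core. For large $\ell$, this is $\Lambda$ with a pendant path at each vertex. By Theorem~\ref{thm:logic}(a), a formula from a fixed finite set defines in $G'$ the restriction of $H_0$ to $\bigcup_xB_x$. Fix $i\in[2N]$. Let $X$ consist of $[i]$ and its pendant paths, and let $Y$ be the rest of $G'$. The edges between $X$ and $Y$ are exactly the pairs formed by an odd core vertex of $X$ and an even core vertex of $Y$. So Theorem~\ref{thm:logic}(c) applies once we add colours for parity.

A matching of $D$ between $[i]$ and its complement lifts to a matching of $H_0$ between $X\cap\bigcup_xB_x$ and $Y\cap\bigcup_xB_x$. Any $t$ of its edges with the same pair of types would span a $K_{t,t}$. Hence $\nu_D([i])$ is bounded.
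\end{proof}

Narrow graphs consist of paths nested to a bounded depth, in the following sense.

\begin{lemma}\label{lem:nested}
Every $c$-narrow graph has interval partitions $\P_0,\dots,\P_{2c+1}$, each refining the previous one, such that:
\begin{enumerate}[nosep]
\item $\P_0$ has one part and $\P_{2c+1}$ consists of singletons,
\item if both ends of an edge lie in one part of $\P_{j-1}$, then they lie in equal or consecutive parts of $\P_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $c$. If $c=0$, there are no edges and nothing to prove. Otherwise, number the vertices $1,2,\dots$ in order. Set $p_0=0$. Until the last vertex is reached, let $p_{i+1}$ be the largest among $p_i+1$ and the neighbours of the vertices $1,\dots,p_i$. Let $\P_1$ consist of the intervals $(p_i,p_{i+1}]$. Every edge joins equal or consecutive parts of $\P_1$.

Obtain $\P_2$ by splitting off the last vertex of each part. As each part is split into at most two, the second condition holds for $j=2$. If the remaining interval $J=(p_i,p_{i+1})$ is non-empty, then some edge joins $p_{i+1}$ to a vertex before $J$. This edge extends every matching between an initial segment of $J$ and the rest of $J$. So $J$ induces a $(c-1)$-narrow graph, and we apply induction in each such interval.
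\end{proof}

\subsection{Reordering a path of intervals}

The next lemma is the main step. It handles one level of the nesting, and its bounds do not depend on the number of intervals.

\begin{lemma}\label{lem:path}
Let a $\pi$-interval $I$ be partitioned into $\pi$-intervals $I_1,I_2,\dots$, listed in the order $\pi$. There is an order $\tau$ on $I$ such that:
\begin{enumerate}[nosep]
\item every $I_j$ is a $\tau$-interval on which $\tau$ agrees with $\sigma$,
\item the successor relation, formed by the pairs $(I_j,I_{j+1})$, is $46$-thin when these intervals are ordered by $\tau$,
\item the restriction of $\sigma$ to $I$ is $(46\log d,46)$-linked to $\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z=\log d+4$, and call the sets $I_j$ \emph{pieces}. Collect them into \emph{groups} $\Gamma_1,\Gamma_2,\dots$ of $z+1$ consecutive pieces, where the last group may be shorter. We regard a group as a subset of $\Omega$, and let $\beta_i$ be the $\sigma$-least element of $\Gamma_i$.

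Apply Lemma~\ref{lem:pages} to the sets $\Gamma_i\cup\Gamma_{i+1}$, once for odd $i$ and once for even $i$, taking the set after the last group to be empty. Since $2^z\ge12d$, this gives \emph{codes} $c_i\in\{0,1\}^z$ such that
\begin{equation}\label{eq:codes}
\text{if $i\ne i'$ and $c_i=c_{i'}$, then $\Gamma_i\cup\Gamma_{i+1}$ and $\Gamma_{i'}\cup\Gamma_{i'+1}$ do not cross in $\sigma$.}
\end{equation}
Choose $c_0$ arbitrarily. Number the pieces within each group starting from $0$. Piece number $j$ of $\Gamma_i$ gets the \emph{label} $(j,x)$, where $x$ consists of the first $j$ bits of $c_i$ followed by the last $z-j$ bits of $c_{i-1}$. The order $\tau$ sorts the pieces lexicographically by label, and pieces with equal labels by the $\sigma$-order of the elements $\beta_i$ of their groups. Within each piece it agrees with $\sigma$. The first condition holds by construction.

\medskip
We prove the second condition using Lemma~\ref{lem:subst}, with the classes of equally labelled pieces as blocks. If $j<z$, the successor of a piece labelled $(j,x)$ has a label $(j+1,x')$, where $x$ and $x'$ can differ only in bit $j+1$. The successor of a piece labelled $(z,x)$ is labelled $(0,x)$. So each label has at most two possible successors and two possible predecessors. Pairs of labels of the first kind form four monotone relations, one for each choice of the old and the new value of the bit. Pairs of the second kind form a fifth. Hence the relation on labels is $5$-thin.

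Now fix a pair of labels. If it is of the first kind, each piece and its successor lie in the same group. Both classes are sorted by the elements $\beta_i$, so the successor relation between them is monotone. If the labels are $(z,x)$ and $(0,x)$, identify each piece with the element $\beta_i$ of its group. The relation then consists of pairs $(\beta_i,\beta_{i+1})$ with $c_i=x$. By \eqref{eq:codes} it is non-crossing, hence $5$-thin. Lemma~\ref{lem:subst} shows that the whole successor relation is $35$-thin.

\medskip
For the third condition, colour every element of $I$ by the label of its piece and the code of its group. This colouring $\chi$ uses at most $(z+1)4^z\le2^{3z}$ colours.

\begin{claim}\label{cl:class}
On each colour class, the orders $\sigma$ and $\tau$ are $15$-close.
\end{claim}
\begin{proof}
The class is a union of pieces from distinct groups, and by \eqref{eq:codes} these groups do not cross. Fix partitions of the class into $a$ intervals of $\sigma$ and $b$ intervals of $\tau$. Each element lies in one cell, and we count the occupied cells.

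First consider the pieces contained in a single $\tau$-interval. Relate each of their elements to the element $\beta_i$ of its group. This relation is non-crossing in $\sigma$. As $\tau$ sorts the pieces by $\beta_i$, the $\tau$-intervals partition these elements $\beta_i$ into at most $b$ intervals of $\sigma$. So these pieces occupy at most $5(a+b)$ cells.

The $\tau$-intervals cut the other pieces into at most $2b$ fragments in total. The fragments do not cross in $\sigma$, because $\tau$ and $\sigma$ agree within a piece. Relate each element to the least element of its fragment. This relation is again non-crossing. Partitioning its range into singletons, we see that the fragments occupy at most $5(a+2b)$ cells. The total is at most $15(a+b)$.
\end{proof}

The colour classes are intervals of both $\sigma^\chi$ and $\tau^\chi$, and appear in the same sequence. By Claim~\ref{cl:class} and Lemma~\ref{lem:subst}, these two orders are $46$-close. By Lemma~\ref{lem:sort}, $\sigma$ and $\tau$ are therefore $(6z+1,46)$-linked on $I$. Finally, $6z+1\le46\log d$.
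\end{proof}

\begin{theorem}\label{thm:upper}
For every $c$ there is $C$, independent of $\ell$, such that for every $c$-narrow graph $D$ on $[2N]$ and every $m\ge C\log d$, the graph $D^{+m}$ has a $C$-thin order.
\end{theorem}
\begin{proof}
Let $D_1$ and $D_2$ be the subgraphs of $D$ induced by the two halves of the core. They are $c$-narrow graphs on $(\Omega,\sigma)$ and $(\Omega,\pi)$ respectively. Apply Lemma~\ref{lem:nested} to $D_2$, obtaining partitions $\P_0,\dots,\P_{2c+1}$ into $\pi$-intervals.

We construct orders $\tau_0,\dots,\tau_{2c+1}$ on $\Omega$ such that each part of $\P_j$ is a $\tau_j$-interval on which $\tau_j$ agrees with $\sigma$. Start with $\tau_0=\sigma$. To obtain $\tau_j$, reorder every part of $\P_{j-1}$ internally, by applying Lemma~\ref{lem:path} to its partition into parts of $\P_j$. The steps provided by that lemma can be performed in all parts simultaneously. By Lemma~\ref{lem:subst}, the orders $\tau_{j-1}$ and $\tau_j$ are $(46\log d,\Oh(1))$-linked. Let $\tau=\tau_{2c+1}$. If $C\ge46(2c+1)$, we obtain orders
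\[\sigma=\sigma_0,\sigma_1,\dots,\sigma_m=\tau\]
in which consecutive ones are $\Oh(1)$-close. Order $D^{+m}$ layer by layer, using $\sigma_s$ within layer $s$. We check the thinness of four kinds of edges.

\emph{Edges of the paths.} Orient them from layer $s$ to layer $s+1$. By Lemma~\ref{lem:subst}, with the layers as blocks, they form an $\Oh(1)$-thin relation.

\emph{Edges of $D_2$.} Let $E_j$ consist of the edges whose ends are first separated by $\P_j$, oriented according to $\pi$. The parts of $\P_j$ are $\tau$-intervals. On these parts, $E_j$ induces a subrelation of the union of the successor relations inside the parts of $\P_{j-1}$. This union is $\Oh(1)$-thin by Lemmas~\ref{lem:path} and~\ref{lem:subst}, and each part has at most one successor and one predecessor in it. By narrowness and Kőnig's theorem, the edges between two parts are covered by $c$ vertices, so they form a $c$-thin relation. A further application of Lemma~\ref{lem:subst} shows that $E_j$ is $\Oh_c(1)$-thin.

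\emph{Edges of $D_1$.} The same argument applies to the partitions of $D_1$ given by Lemma~\ref{lem:nested}. This time the successor relations are monotone, since layer $0$ is ordered by $\sigma$.

\emph{Edges of $D$ between the two halves.} They are covered by $c$ vertices, so they form a $c$-thin relation when oriented from the first half to the second.

The adjacency relation of $D^{+m}$ is the union of these $\Oh_c(1)$ relations and their inverses.
\end{proof}

\section{Almost Bounded Twin-Width}\label{sec:almost}

This section provides the two ingredients of Theorem~\ref{thm:almost}. Given a partition of $V(G)$ and a set $\A$ of its parts, let $\Far_r(\A)$ be the union of the parts at distance more than $r$ from $\A$ in the red graph. For a single part $P$, we write $\Far_r(P)$. The following is a quantitative form of the refinement argument used for transductions in \cite{tww1,types}.

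\begin{lemma}\label{lem:refine}
Let $\P_1,\dots,\P_n$ be a contraction sequence for $G$ of width at most $w$, where $w\ge2$. Let $G'$ be a graph, and let $\theta\colon V(G')\to V(G)$ have fibres of size at most $q$. Suppose that for all $t$ and $P\in\P_t$, the vertices of $\theta^{-1}(P)$ have at most $q$ distinct $G'$-neighbourhoods in $\theta^{-1}(\Far_r(P))$. Then $\tww(G')\le2q^2w^{r+1}$.
\end{lemma}
\begin{proof}
Obtain $\Q_t$ by splitting each set $\theta^{-1}(P)$, for $P\in\P_t$, according to these neighbourhoods. Let $\Q_0$ consist of singletons. Merging parts does not increase red distances, so $\Q_t$ refines $\Q_{t+1}$. Each part of $\Q_{t+1}$ contains at most $2q$ parts of $\Q_t$, and $\Q_n$ has one part.

If $P,P'\in\P_t$ are at red distance more than $r$, then any two parts of $\Q_t$ lying over $P$ and $P'$ are homogeneous. So every part of $\Q_t$ is homogeneous to all but at most $qw^{r+1}$ parts, counting itself. Hence any partition between $\Q_t$ and $\Q_{t+1}$ has red degree at most $2q^2w^{r+1}$, and we may complete the sequence arbitrarily.
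\end{proof}

\begin{lemma}\label{lem:poly}
For every monadically dependent class $\D$ and every transduction $\mathsf T$, there is $c$ such that each output $H$ of $\mathsf T$ on a graph $G\in\D$ satisfies $\tww(H)\le(\tww(G)+2)^c$.
\end{lemma}
\begin{proof}
Let $w=\tww(G)+2$, and fix a partition in an optimal contraction sequence for $G$. We claim that for every formula $\varphi(\bar x,\bar y)$ there are $r$ and $k$, depending only on $\varphi$ and $\D$, with the following property. In every colouring of $G$ and for every non-empty set $\A$ of parts, the truth table of $\varphi$ has at most $(w|\A|)^k$ distinct rows, when $\bar x$ ranges over tuples from $\bigcup\A$ and $\bar y$ over tuples from $\Far_r(\A)$.

For atomic formulas, this holds with $r=k=1$. For Boolean combinations, take the largest radius and multiply the bounds. Now let $\varphi=\exists z\,\psi$. Let $r_1$ be the radius for $\psi$ when $z$ is placed among the variables $\bar y$, and $r_2$ the radius when it is placed among $\bar x$. Set $r=r_1+r_2$. Let $\A'$ consist of the parts within red distance $r_1$ of $\A$, and mark $U=\bigcup\A'$ with a new colour. Then $|\A'|\le w^{r_1+1}|\A|$ and $\Far_r(\A)\subseteq\Far_{r_2}(\A')$.

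The formula $\varphi$ is the disjunction of $\exists z\notin U\;\psi$ and $\exists z\in U\;\psi$. For the first of these, the row of $\bar x$ is determined by its row for $\psi$ over $\Far_{r_1}(\A)$. For the second, the table of $\psi$ with rows $\bar xz$ from $U$ and columns $\bar y$ from $\Far_r(\A)$ has polynomially many distinct rows, by induction. By monadic dependence, it has polynomially many distinct columns. These determine the columns of $\exists z\in U\;\psi$. By monadic dependence again, that formula has polynomially many distinct rows. This proves the claim.

Apply the claim with $|\A|=1$ to the formulas $\varphi_{ij}$ of $\mathsf T$. The result follows from Lemma~\ref{lem:refine}, where $\theta$ maps each vertex of $H$ to the vertex of which it is a copy.
\end{proof}

For the converse, we replace vertices by near-twins found through sampling, as in the construction of spanning trees with low crossing number \cite{Welzl}. What matters is that the exponent below does not depend on $\eps$.

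\begin{lemma}\label{lem:sparsify}
There is an absolute constant $c$ such that, for every monadically dependent class $\D$ and every $\eps>0$, some transduction produces from each $n$-vertex graph $G\in\D$ an $\Oh(n^\eps)$-degenerate graph $H$ with $\Theta(n)$ vertices and
\[\tww(G)\le\Oh\bigl((\tww(H)+2)^c\bigr).\]
The hidden constants depend only on $\D$ and $\eps$.
\end{lemma}
\begin{proof}
We may assume that $n$ is large. Let $M$ be the adjacency matrix of $G$ over $\mathbb F_2$, and let $A_0=B_0=V=V(G)$. Suppose that $A_i,B_i\subseteq V$ are defined and $|B_i|>n^\eps$. By random sampling, there is $S_i\subseteq B_i$ of size $\Oh(|B_i|n^{-\eps}\log n)$ such that any two rows which agree on $S_i$ differ in at most $n^\eps$ columns of $B_i$. Let $A_{i+1}\subseteq A_i$ contain one representative of each row of $M[A_i,S_i]$. Let $B_{i+1}\subseteq B_i$ contain one representative of each column of $M[A_{i+1},B_i]$. Two applications of Theorem~\ref{thm:dependent}(a) give $|B_{i+1}|\le|B_i|n^{-\eps/2}$. So the process reaches $|B_L|\le n^\eps$ for some $L\le2/\eps$.

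For $i<L$, $a\in A_i$ and $b\in B_i$, write $a',b'$ for their representatives, and set
\[M_i(a,b)=M(a,b)+M(a',b)=M(a,b)+M(a',b').\]
Let $M_L=M[A_L,B_L]$. Every row of every $M_i$ has at most $n^\eps$ non-zero entries. Let $a_i(v)\in A_i$ and $b_i(v)\in B_i$ be the iterated representatives of $v\in V$. By telescoping,
\begin{equation}\label{eq:telescope}
M(u,v)=\sum_{i=0}^LM_i\bigl(a_i(u),b_i(v)\bigr).
\end{equation}
Let $H$ be the graph on the disjoint union of $V$ and of copies of all the sets $A_i$ and $B_i$. Join each $v\in V$ to $a_i(v)$ and $b_i(v)$ for all $i$, and join $A_i$ to $B_i$ according to $M_i$. This graph is $(n^\eps+2L+2)$-degenerate. It is produced by a fixed transduction, which uses the sets $A_i,B_i,S_i$ as colours.

Let $w=\tww(H)+2$. Fix a partition in an optimal contraction sequence for $H$, and one of its parts $P$. Call two parts \emph{near} if they are equal or adjacent in the red graph. A vertex $u\in V$ has exactly one neighbour in $A_i$. So if the parts of $u$ and $a_i(u)$ are not near, then the latter contains no other vertex of $A_i$, and $a_i$ is constant on the vertices of $V$ in the former. The same holds for $b_i$. In particular, $a_i(P\cap V)$ meets at most $w+1$ parts.

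We bound the rank of the $i$-th term of \eqref{eq:telescope} on the rows $P\cap V$ and the columns $\Far_3(P)\cap V$. Consider the rows $u$ for which $a_i(u)$ lies in a given part $P'$. If $a_i$ is constant on them, their rank is at most $1$. Otherwise $P'$ is near $P$. Take a column $v$, and let $Q'$ be the part of $b_i(v)$. If $Q'$ is not near $P'$, then this column is constant on our rows. If $Q'$ is near $P'$, then it is not near the part of $v$, so $b_i(v)$ is the only vertex of $B_i$ in $Q'$. Hence there are at most $w+1$ distinct non-constant columns, and the rank is at most $w+2$.

Summing over $P'$ and $i$, the matrix $M$ has rank at most $(L+1)(w+1)(w+2)$ on these rows and columns. Each row is determined by its entries in a column basis. So there are $\Oh(w^4)$ distinct rows, by Theorem~\ref{thm:dependent}(a) with $\gamma=1$. We conclude by Lemma~\ref{lem:refine}, applied with $r=3$ to the inclusion of $V$ in $V(H)$.
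\end{proof}

\section{Proofs of the main results}

\paragraph{Bounded twin-width.}
We prove Theorem~\ref{thm:main} for the class $\C$ of Section~\ref{sec:construction}. Its first item is Corollary~\ref{cor:unbounded}.

For the second, let $\D$ be a weakly sparse transduction of $\C$. Take $p$ from Lemma~\ref{lem:reduction}, and $C$ from Theorem~\ref{thm:upper} with $c=p$. Since $\log d=\lceil\sqrt\ell\,\rceil$, we have $\ell\ge p$ and $\ell/p\ge C\log d$ for all but finitely many $\ell$. The exceptional values produce graphs of bounded size. Every other $H\in\D$ is, up to $p$ vertices, a subgraph of $D^{+m}\boxtimes K_p$, where $D^{+m}$ has a $C$-thin order.

Order the product by keeping the $p$ copies of each vertex together. Its adjacency relation is a union of $p^2$ relations, one for each pair of copies, and each of them is $(C+1)$-thin. Putting back the deleted vertices adds at most $2p$ rows and columns. So $H$ has a $(p^2(C+1)+2p)$-thin order, and $\D$ has bounded twin-width by Lemma~\ref{lem:thin-tww}.

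\paragraph{Bounded merge-width.}
For the third item we use the characterisation by transient merge-width \cite[Thm.~1.1]{variants}. For every $r$, we need ever coarser partitions $\P_0,\P_1,\dots$ of $V(G_\ell)$, leading from singletons to a single part, together with graphs $G^{(t)}$. Each $G^{(t)}$ must be obtained from $G_\ell$ by complementing the edges between some pairs of parts of $\P_t$. Every ball of radius $r$ in $G^{(t+1)}$ must meet $\Oh_r(1)$ parts of $\P_t$.

We may assume that $\ell>2r$. For a core vertex $x$ and $0\le j\le r$, let $x^j$ be the vertex reached from $x$ after $j$ steps along its path. For $0\le t\le2N$, the partition $\P_t$ groups the vertices $x^j$ with $x\le t$ according to $j$ and the parity of $x$, and keeps all other vertices as singletons. Obtain $G^{(t)}$ by deleting the edges of $\Lambda$ that have an end larger than $t$. These edges form complete pairs of parts of $\P_t$, as required. End with the one-part partition and $G^{(2N+1)}=G_\ell$.

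Consider a ball of radius $r$ in $G^{(t+1)}$. At most $2r+1$ of its vertices are reached from the centre without using an edge of $\Lambda$. All others are of the form $x^j$ with $x\le t+1$, and these lie in at most $3(r+1)$ parts of $\P_t$. So the ball meets at most $5r+4$ parts. This completes the proof of Theorem~\ref{thm:main}.

\paragraph{Almost bounded twin-width.}
We prove Theorem~\ref{thm:almost}. Suppose that $\D$ has almost bounded twin-width. At each fixed radius, merge-width is bounded by a polynomial in twin-width, and hereditary classes of almost bounded merge-width are monadically dependent \cite{DT}. So $\D$ is monadically dependent. By Theorem~\ref{thm:dependent}(b) and Lemma~\ref{lem:poly}, every transduction of $\D$ has almost bounded twin-width. This gives the second condition.

Conversely, assume the second condition. The $1$-subdivisions of cliques are $2$-degenerate and have twin-width $n^{\Omega(1)}$ \cite[Sec.~6]{tww2}. Hence $\D$ does not transduce them, so it is monadically dependent. Given $\delta>0$, take the corresponding $\eps$ and apply Lemma~\ref{lem:sparsify}. The resulting graphs $H$ have twin-width $\Oh(n^\delta)$, so $\tww(G)\le\Oh(n^{c\delta})$ for all $G\in\D$. As $c$ is absolute and $\delta$ is arbitrary, $\D$ has almost bounded twin-width.

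\section{Applications}

\subsection{Stable and ordered obstructions}

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
In an induced subgraph of $G_\ell$, replace the edges of $\Lambda$ by a path through the remaining core vertices, in increasing order. The resulting graphs have maximum degree at most three and form a transduction of $\C$. By Theorem~\ref{thm:main} they have bounded twin-width, so they form a small class \cite{tww2}. The original subgraph is recovered from $\Oh(1)$ further bits per vertex, which mark the odd core vertices, the even ones, and the first one. Hence the hereditary closure of $\C$ is small.

Let $\D$ be a stable transduction of $\C$. It has bounded merge-width, since transductions preserve this property \cite{DT}. Every stable class of bounded merge-width is a transduction of a class of bounded expansion \cite{DGP}. By \cite{SBE}, there is then a class $\D'$ of bounded expansion such that $\D$ and $\D'$ transduce each other. Now $\D'$ is a weakly sparse transduction of $\C$. So $\D'$ has bounded twin-width, and therefore so does $\D$.

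Finally, a class of ordered graphs has bounded twin-width whenever it is monadically dependent \cite{tww4}. This applies to every such class transduced from $\C$, because classes of bounded merge-width are monadically dependent \cite{DT}.
\end{proof}

\subsection{Further obstructions}

A transduction can make use of the paths in $G_\ell$ only by producing a large graph.

\begin{lemma}\label{lem:short}
For every transduction $\mathsf T$ there is $k$ such that every non-empty output $H$ of $\mathsf T$ on $G_\ell$ with $\ell\ge k|V(H)|$ satisfies $\tww(H)\le k$.
\end{lemma}
\begin{proof}
Let $r$ be a common radius for the formulas $\varphi_{ij}$ of $\mathsf T$ in Theorem~\ref{thm:logic}. Mark the core vertices and the vertices that have a copy in $H$. If $\ell\ge(2r+2)(|V(H)|+1)$, then each of the $N$ paths has a vertex at distance more than $r$ from all marked vertices. Delete one such vertex from each path. This does not change the $r$-neighbourhoods of marked vertices. By Theorem~\ref{thm:logic}(a), $H$ is obtained from the remaining graph by one of finitely many transductions. That graph is a half-graph with pendant paths. Such graphs have bounded clique-width and hence bounded twin-width, so Theorem~\ref{thm:tww}(a) applies.
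\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:countable}]
Enumerate all pairs formed by a class $\D_i$ and a transduction. We choose integers $\ell_1<\ell_2<\cdots$ as follows. Let $(\D_i,\mathsf T)$ be the $j$-th pair, and let $k$ be given by Lemma~\ref{lem:short}. Pick $H\in\D_i$ with $\tww(H)>k$ and with too many vertices to be an output of $\mathsf T$ on $G_{\ell_1},\dots,G_{\ell_{j-1}}$. Then choose $\ell_j\ge k|V(H)|$ larger than all previous values.

By Lemma~\ref{lem:short}, $H$ is not an output of $\mathsf T$ on $G_{\ell_j}$ or on any later graph. Hence the class $\{G_{\ell_j}:j\ge1\}$ transduces no $\D_i$. It has unbounded twin-width by Corollary~\ref{cor:unbounded}, and its stable transductions have bounded twin-width by Corollary~\ref{cor:stable}.
\end{proof}

\begin{thebibliography}{BKTW22}
\small

\bibitem[BBGT24]{BBGT} É.~Bonnet, R.~Bourneuf, C.~Geniet, S.~Thomassé. Factoring pattern-free permutations into separable ones. \emph{SODA}, 2024. arXiv:2308.02981.

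\bibitem[BD23]{BD} É.~Bonnet, H.~Déprés. Twin-width can be exponential in treewidth. \emph{J. Combin. Theory Ser. B} 161, 2023.

\bibitem[BGK$^+$22]{tww2} É.~Bonnet, C.~Geniet, E.~J.~Kim, S.~Thomassé, R.~Watrigant. Twin-width II: small classes. \emph{Combinatorial Theory} 2(2), 2022. arXiv:2006.09877.

\bibitem[BGO$^+$24]{tww4} É.~Bonnet, U.~Giocanti, P.~Ossona de Mendez, P.~Simon, S.~Thomassé, S.~Toruńczyk. Twin-width IV: ordered graphs and matrices. \emph{J. ACM} 71(3), 2024.

\bibitem[BGTT22]{tww7} É.~Bonnet, C.~Geniet, R.~Tessera, S.~Thomassé. Twin-width VII: groups. arXiv:2204.12330, 2022.

\bibitem[BKTW22]{tww1} É.~Bonnet, E.~J.~Kim, S.~Thomassé, R.~Watrigant. Twin-width I: tractable FO model checking. \emph{J. ACM} 69(1), 2022.

\bibitem[BLN$^+$26]{TOWS} H.~Buffière, Y.~Lin, J.~Nešetřil, P.~Ossona de Mendez, S.~Siebertz. Characterizations of monadically dependent tree-ordered weakly sparse structures. arXiv:2601.16039, 2026.

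\bibitem[BNOS22]{BNOS} S.~Braunfeld, J.~Nešetřil, P.~Ossona de Mendez, S.~Siebertz. On first-order transductions of classes of graphs. arXiv:2208.14412, 2022.

\bibitem[BO25]{BO} M.~Bojańczyk, P.~Ohlmann. Trees in graphs of large linear cliquewidth. arXiv:2501.17556, 2025.

\bibitem[BS85]{BS} J.~T.~Baldwin, S.~Shelah. Second-order quantifiers and the complexity of theories. \emph{Notre Dame J. Formal Logic} 26(3), 1985.

\bibitem[DDG$^+$26]{variants} K.~Drabik, M.~Dumas, C.~Geniet, J.~Nowakowski, M.~Pilipczuk, S.~Toruńczyk. Variants of merge-width and applications. arXiv:2602.23867, 2026.

\bibitem[DGK$^+$22]{bushes} J.~Dreier, J.~Gajarský, S.~Kiefer, M.~Pilipczuk, S.~Toruńczyk. Treelike decompositions for transductions of sparse graphs. \emph{LICS}, 2022. arXiv:2201.11082.

\bibitem[DGP26]{DGP} J.~Dreier, J.~Gajarský, M.~Pilipczuk. Efficient reversal of transductions of sparse graph classes. arXiv:2601.14906, 2026.

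\bibitem[DMM$^+$26]{DMMPT} J.~Dreier, N.~Mählmann, R.~McCarty, M.~Pilipczuk, S.~Toruńczyk. Neighborhood complexity and radius-1 merge-width in monadically dependent graph classes. arXiv:2607.10941, 2026.

\bibitem[DT25]{DT} J.~Dreier, S.~Toruńczyk. Merge-width and first-order model checking. \emph{STOC}, 2025.

\bibitem[Gai82]{Gaifman} H.~Gaifman. On local and non-local properties. \emph{Proceedings of the Herbrand Symposium}, North-Holland, 1982.

\bibitem[GGJ$^+$25]{GGJPT} J.~Gajarský, J.~Gładkowski, J.~Jedelský, M.~Pilipczuk, S.~Toruńczyk. First-order transducibility among classes of sparse graphs. arXiv:2505.15655, 2025.

\bibitem[GKN$^+$20]{SBE} J.~Gajarský, S.~Kreutzer, J.~Nešetřil, P.~Ossona de Mendez, M.~Pilipczuk, S.~Siebertz, S.~Toruńczyk. First-order interpretations of bounded expansion classes. \emph{ACM Trans. Comput. Log.} 21(4), 2020.

\bibitem[GPPT22]{types} J.~Gajarský, M.~Pilipczuk, W.~Przybyszewski, S.~Toruńczyk. Twin-width and types. \emph{ICALP}, 2022.

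\bibitem[GPT22]{GPT} J.~Gajarský, M.~Pilipczuk, S.~Toruńczyk. Stable graphs of bounded twin-width. \emph{LICS}, 2022. arXiv:2107.03711.

\bibitem[Mak04]{Makowsky} J.~A.~Makowsky. Algorithmic uses of the Feferman--Vaught theorem. \emph{Ann. Pure Appl. Logic} 126, 2004.

\bibitem[MT04]{MT} A.~Marcus, G.~Tardos. Excluded permutation matrices and the Stanley--Wilf conjecture. \emph{J. Combin. Theory Ser. A} 107(1), 2004.

\bibitem[OPS22]{POS} P.~Ossona de Mendez, M.~Pilipczuk, S.~Siebertz. Transducing paths in graph classes with unbounded shrubdepth. arXiv:2203.16900, 2022.

\bibitem[Wel88]{Welzl} E.~Welzl. Partition trees for triangle counting and other range searching problems. \emph{SoCG}, 1988.

\end{thebibliography}
\end{document}
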